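\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ext}{\mathcal{E}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Complex potentials on rough hypersurfaces]{Eigenvalue bounds for complex potentials on rough hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank bounded the eigenvalues of a Schr\"odinger operator in $\R^d$ with a complex potential on a hyperplane by the $L^q$ norm of the potential, $d-1<q\leq d$. We prove this bound in the same range, with the weak $L^q$ norm, for a class of hypersurfaces that contains all polyhedral and all compact $C^{1,\alpha}$ ones. For $q<d$ we also treat compact $C^1$ and arbitrary convex hypersurfaces and, if $d\leq 3$, all measures of $(d-1)$-dimensional growth. The bound fails for $q>d$, and in high dimensions it fails for general measures.
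\end{abstract}

\maketitle

\subsection*{Introduction and main results}

When the potential of a Schr\"odinger operator is complex, there is no variational principle, and it is a delicate question which Lebesgue norms of the potential control the size of the eigenvalues. Abramov, Aslanyan and Davies \cite{AAD} showed that on the line the $L^1$ norm does. In dimension $d\geq2$, Laptev and Safronov \cite{LS} conjectured the same for the $L^{\gamma+d/2}$ norm with $0<\gamma\leq d/2$. Frank \cite{F1} proved this for $\gamma\leq 1/2$, and B\"ogli and Cuenin \cite{BC} disproved it for $\gamma>1/2$.

The counterpart for surface potentials is the main theorem of \cite{F2}. It says that if $\Sigma\subset\R^d$ is a hyperplane and $0<\gamma\leq1/2$, then every eigenvalue $E$ of $-\Delta+\sigma\delta_\Sigma$ satisfies
\begin{equation}\label{eq:frank}
|E|^\gamma\leq D_{\gamma,d}\int_\Sigma|\sigma|^{2\gamma+d-1}\,dS\,.
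\end{equation}
The proof relies on the flatness of $\Sigma$, which makes the restriction of the free resolvent to $\Sigma$ a Fourier multiplier. Our purpose is to show that neither flatness nor the existence of curvature is needed, and that the integral can be replaced by a weak norm.

We work with Borel measures $\mu$ on $\R^d$, $d\geq2$, such that
\begin{equation}\label{eq:growth}
\mu(B(x,r))\leq A\,r^{d-1}\qquad\text{for all}\ x\in\R^d,\ r>0\,.
\end{equation}
Let $\gamma>0$ and $q=2\gamma+d-1$, and let $\sigma$ be a complex function in $L^{q,\infty}(\mu)$, that is,
$$
\|\sigma\|_{q,\infty}^q:=\sup_{t>0}\,t^q\,\mu(\{|\sigma|>t\})<\infty\,.
$$
This quantity is at most $\int|\sigma|^q\,d\mu$. As we verify below, the form
\begin{equation}\label{eq:form}
\int_{\R^d}|\nabla\psi|^2\,dx+\int\sigma|\psi|^2\,d\mu\,,\qquad\psi\in H^1(\R^d)\,,
\end{equation}
defines an $m$-sectorial operator $-\Delta+\sigma\mu$ in $L^2(\R^d)$. If $\mu$ is the $(d-1)$-dimensional Hausdorff measure $dS$ on a set $\Sigma$, we write $-\Delta+\sigma\delta_\Sigma$.

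An \emph{$\eta$-graph} is the image under a rigid motion of the graph of a function $\phi:\R^{d-1}\to\R$ with $\Lip\phi\leq\eta$. We measure its deviation from a hyperplane by
$$
\Omega_\phi(r):=\sup_{u\in\R^{d-1},\,|v|\leq r}|\phi(u+v)-2\phi(u)+\phi(u-v)|\,,\qquad
I_\phi(a,b):=\int_a^b\Omega_\phi(r)\,\frac{dr}{r^2}\,.
$$
Both $\Lip\phi$ and $I_\phi(0,\infty)$ are unchanged when the graph is dilated. The following is our main result.

\begin{theorem}\label{main}
For every $d\geq2$ there is an $\eta_d>0$ with the following property. Let $0<\gamma\leq1/2$ and $q=2\gamma+d-1$. Let $\Sigma$ be a Borel subset of a union of $n$ $\eta_d$-graphs, each with $I_\phi(0,\infty)\leq M$. Then for every complex $\sigma\in L^{q,\infty}(\Sigma)$, every eigenvalue $E\in\C$ of $-\Delta+\sigma\delta_\Sigma$ satisfies
\begin{equation}\label{eq:main}
|E|^\gamma\leq D\,\|\sigma\|_{q,\infty}^q\,,
\end{equation}
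where $D$ depends only on $\gamma$, $d$, $n$ and $M$.
\end{theorem}

Already for a hyperplane this is stronger than \eqref{eq:frank}; for instance, it allows the borderline decay $|\sigma(x)|\sim|x|^{-(d-1)/d}$. The graphs may intersect at arbitrary angles, so all polyhedral surfaces with finitely many faces are admissible. So are all compact $C^{1,\alpha}$ hypersurfaces with $\alpha>0$ (a Dini continuous normal suffices), compactly supported $C^{1,\alpha}$ deformations of a hyperplane, and periodic $C^{1,\alpha}$ graphs of small slope.

Away from the endpoint $\gamma=1/2$, no condition on $I_\phi$ is needed.

\begin{theorem}\label{lip}
For every $d\geq2$ there is a $c_d>0$ such that, if $0<\gamma<1/2$ and $\Sigma$ is a Borel subset of a union of $n$ $\eta$-graphs with $\eta\leq c_d(1-2\gamma)$, then \eqref{eq:main} holds with $D$ depending only on $\gamma$, $d$ and $n$.

In particular, for $0<\gamma<1/2$ the bound \eqref{eq:main} holds on every compact $C^1$ hypersurface, and it holds on the boundary of every open convex set with a constant depending only on $\gamma$ and $d$.
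\end{theorem}

In two and three dimensions the growth condition alone is enough. This covers Lipschitz graphs of any slope as well as unrectifiable sets.

\begin{theorem}\label{low}
Let $d=2$ and $0<\gamma\leq1/2$, or $d=3$ and $0<\gamma<1/2$. If $\mu$ satisfies \eqref{eq:growth}, then every eigenvalue of $-\Delta+\sigma\mu$ satisfies \eqref{eq:main} with $D$ depending only on $\gamma$, $d$ and $A$.
\end{theorem}

The last theorem shows that the range of $\gamma$ in Theorem \ref{main} and in \eqref{eq:frank} is optimal, and that in high dimensions some assumption beyond \eqref{eq:growth} is necessary.

\begin{theorem}\label{sharp}
In each of the following cases there are hypersurfaces $\Sigma_j$, bounded compactly supported functions $\sigma_j$ and non-real eigenvalues $E_j$ of $-\Delta+\sigma_j\delta_{\Sigma_j}$ such that
$$
E_j\to1\qquad\text{and}\qquad\int_{\Sigma_j}|\sigma_j|^{2\gamma+d-1}\,dS\to0\,.
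$$
\begin{enumerate}
\item[(a)] $d\geq2$, $\gamma>1/2$, and $\Sigma_j$ is a fixed hyperplane.
\item[(b)] $d\geq7$, $\gamma>\max\{0,(9-d)/6\}$, and each $\Sigma_j$ is a finite union of disjoint spheres whose surface measure satisfies \eqref{eq:growth} with $A$ depending only on $d$.
\end{enumerate}
\end{theorem}

The main new ingredient is Proposition \ref{restr}, an $L^2$ bound for solutions of the Helmholtz equation on a rough graph. For smooth hypersurfaces this bound is due to Tataru \cite{Ta} and to Burq, G\'erard and Tzvetkov \cite{BGT}; see \cite{BGT,Hu} for $L^p$ versions and \cite{Bl} for rough metrics. The weakest regularity under which it was known in all dimensions is, as far as we are aware, $C^{1,1}$. That result is due to Galkowski and Smith \cite{GS}, who deduced from it an $L^2(\Sigma)$ resolvent bound with a logarithmic loss. For smooth $\Sigma$, resolvent bounds from $L^p(\R^d)$ to Lebesgue spaces on $\Sigma$ were proved by Blair and Park \cite{BP}, and spectral enclosures for complex $\delta$-interactions were derived from extension theory in \cite{BLLR}.

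We prove Proposition \ref{restr} by a positive commutator argument in the spirit of Kato \cite{Ka}, applied in frequency space at every dyadic scale. To pass to the resolvent without loss we adapt the proof of the Lorentz space Stein--Tomas theorem by Bak and Seeger \cite{BS}, which builds on a summation device of Bourgain \cite{Bo}. The step from the resolvent to eigenvalues is as in \cite{AAD,F1,FS,F2}. The case $d=3$ of Theorem \ref{low} uses a weighted restriction theorem from \cite{DGOWWZ}; the other theorems do not depend on it. Theorem \ref{sharp} combines a construction of \cite{BC} with Knapp's example and with a lattice example of the kind used in \cite{LR,Du}.

\begin{remark}
We do not know whether $\gamma=1/2$ is admissible for all compact $C^1$ or all convex hypersurfaces when $d\geq3$. Nor do we know whether, for $d\geq4$, Theorem \ref{lip} holds for graphs of arbitrary slope.
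\end{remark}

Throughout, $N=d-1$ and $x=(x',x_d)\in\R^N\times\R$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Restriction inequalities on rough graphs}

For $g\in L^2(\Sph^{d-1})$ let
$$
\Ext g(x):=\int_{\Sph^{d-1}}e^{ix\cdot\omega}g(\omega)\,d\omega\,.
$$
We shall use the classical formula
\begin{equation}\label{eq:bessel}
\Ext1(x)=\sum_\pm e^{\pm i|x|}a_\pm(|x|)\quad\text{for}\ |x|\geq1\,,\qquad|a_\pm^{(m)}(t)|\leq C_m\,t^{-N/2-m}\,.
\end{equation}
In this section all constants, including those implicit in $\lesssim$, depend only on $d$.

\begin{proposition}\label{restr}
There are $\eta_d\in(0,1/2]$ and $C_d$ such that, if $\Sigma$ is an $\eta_d$-graph defined by $\phi$ and $B$ is a ball of radius $R\geq1$, then
$$
\int_{\Sigma\cap B}|\Ext g|^2\,dS\leq C_d\,R^{1/2}\exp\big(C_d\,I_\phi(1,R)\big)\,\|g\|_2^2\,.
$$
\end{proposition}

We derive this from a Bessel inequality for exponentials on a rough graph whose frequencies lie on a second Lipschitz graph. Let $Q=[-1/2,1/2)^N$.

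\begin{lemma}\label{orth}
There are $\eta_d\in(0,1/2]$ and $C$ such that the following holds. Let $\Lip\phi\leq\eta_d$, let $s\geq1$, and let $P\subset\{p\in\R^d:|p|\leq s\}$ be a finite set with
\begin{equation}\label{eq:sep}
|p'-\tilde p'|\geq1/8\,,\qquad|p_d-\tilde p_d|\leq2|p'-\tilde p'|\qquad\text{for distinct}\ p,\tilde p\in P\,.
\end{equation}
Then for all $f\in L^2(Q)$,
$$
\sum_{p\in P}\left|\int_Qe^{i(p'\cdot u+p_d\phi(u))}f(u)\,du\right|^2\leq C\exp\big(C\,I_\phi(1/s,1)\big)\,\|f\|_2^2\,.
$$
\end{lemma}

\begin{proof}
\emph{Step 1. Smoothing.} Let $\eta=\Lip\phi\leq1/2$. We may assume $\phi(0)=0$. Let $\Phi$ be the product of $\phi$ with a fixed real $C_c^\infty$ function equal to one on $Q$. Then $\Lip\Phi\lesssim\eta$, and $\Omega_\Phi(r)\lesssim\Omega_\phi(r)+r^2$ for $r\leq1$.

Fix a real, even Schwartz function $\kappa$ on $\R^N$ with integral one and Fourier support in the unit ball. For $j\geq0$ put
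$$
\Phi_j:=\Phi*\big(2^{jN}\kappa(2^j\cdot)\big)\,,\qquad b_j:=2^j\,\Omega_\Phi(2^{-j})\lesssim1\,.
$$
Since $\kappa$ is even and $\Omega_\Phi(tr)\leq(1+t)^2\Omega_\Phi(r)$, we have
\begin{equation}\label{eq:lp}
\Lip\Phi_j\lesssim\eta\,,\qquad\|\Phi-\Phi_j\|_\infty\lesssim2^{-j}b_j\,,\qquad\|\Phi_j-\Phi_{j-1}\|_\infty\lesssim2^{-j}b_j\,,
\end{equation}
the last bound for $j\geq1$. Let $J\geq0$ be the smallest integer with $2^J\geq s$. As $\Omega_\phi$ is nondecreasing,
\begin{equation}\label{eq:sumb}
\sum_{j=1}^Jb_j\lesssim1+I_\phi(1/s,1)\,.
\end{equation}

By \eqref{eq:sep} there is a function $h:\R^N\to[-s,s]$ with $\Lip h\leq2$ and $h(p')=p_d$ for $p\in P$. Define
$$
F(\xi,\tau):=\int_Qe^{i(\xi\cdot u+\tau\Phi_J(u))}f(u)\,du\,,\qquad
V_j:=\sup_{t\in\R}\,2^{-j}\iint_{|\tau-h(\xi)-t|\leq2^j}|F|^2\,d\xi\,d\tau\,.
$$
Then $\|F(\cdot,\tau)\|_2^2=(2\pi)^N\|f\|_2^2$ for all $\tau$, and $V_j<\infty$ because $h$ is bounded. Moreover $\partial_\tau F=i\Phi_J(-i\nabla)F$, where $\Phi_J(-i\nabla)$ is a bounded self-adjoint operator acting in the variable $\xi$.

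\emph{Step 2. A commutator estimate.} We claim that for $0\leq j\leq J$,
\begin{equation}\label{eq:rec}
V_j\lesssim\|f\|_2^2+\eta V_j+\sum_{l=j+1}^Jb_lV_l\,.
\end{equation}
Fix $t$ and put $\ell(\xi,\tau)=\tau-h(\xi)-t$, so that $\Lip\ell\leq3$. Choose $0\leq\theta\in C_c^\infty(\R^d)$ with integral one, supported in $B(0,3)$ and positive on $\overline{B(0,2)}$. Let $\theta_j=2^{-jd}\theta(2^{-j}\cdot)$ and
$$
w:=1_{\{\ell>0\}}*\theta_j\,.
$$
Then $0\leq w\leq1$, and the derivatives of $w$ of order $m$ are $O(2^{-jm})$. Also $w=1$ where $\ell>9\cdot2^j$, and $w=0$ where $\ell<-9\cdot2^j$. Furthermore,
$$
\partial_\tau w(\xi,\tau)=\int_{\R^N}\theta_j\big(\xi-\zeta,\ell(\zeta,\tau)\big)\,d\zeta\geq0\,.
$$
Keeping only the region $|\xi-\zeta|\leq2^j/3$, we see that $\partial_\tau w\gtrsim2^{-j}$ where $|\ell|\leq2^j$.

We differentiate the inner product $(F,wF)$ in $L^2(\R^N)$ with respect to $\tau$ and integrate over $\R$. Since $w(\cdot,\tau)$ is identically $0$ for large negative $\tau$ and identically $1$ for large positive $\tau$, we obtain
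\begin{equation}\label{eq:energy}
\iint\partial_\tau w\,|F|^2\,d\xi\,d\tau=(2\pi)^N\|f\|_2^2-i\int_\R\big(F,[w,\Phi_J(-i\nabla)]F\big)\,d\tau\,.
\end{equation}

Let $l\geq j$, and let $\Psi$ be a Schwartz function with Fourier support in the ball of radius $2^l$ about the origin. The kernel of $[w,\Psi(-i\nabla)]$ is $\check\Psi(\xi-\zeta)(w(\xi,\tau)-w(\zeta,\tau))$, where $\check\Psi$ is the inverse Fourier transform. If $|\xi-\zeta|\leq2^l$ and $|\ell(\xi,\tau)|>11\cdot2^l$, then $w(\xi,\tau)=w(\zeta,\tau)$. Hence the kernel vanishes unless both $|\ell(\xi,\tau)|$ and $|\ell(\zeta,\tau)|$ are at most $11\cdot2^l$. It follows that
\begin{equation}\label{eq:local}
\int_\R\big|\big(F,[w,\Psi(-i\nabla)]F\big)\big|\,d\tau\leq11\cdot2^l\,V_l\,\sup_\tau\big\|[w,\Psi(-i\nabla)]\big\|\,.
\end{equation}

Now write $\Phi_J=\Phi_j+\sum_{l=j+1}^J(\Phi_l-\Phi_{l-1})$. For $\Psi=\Phi_l-\Phi_{l-1}$ the commutator has norm at most $2\|\Psi\|_\infty\lesssim2^{-l}b_l$, so \eqref{eq:local} is $O(b_lV_l)$.

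For $\Psi=\Phi_j$ we use a smooth partition of unity at scale $2^j$ to write $w(\cdot,\tau)=\sum_kw_k$. On the Fourier side, $[w_k,\Phi_j(-i\nabla)]$ has a kernel bounded by a constant times $|\widehat{w_k}(u-v)|\,|\Phi_j(u)-\Phi_j(v)|$. By Schur's test and \eqref{eq:lp},
$$
\big\|[w_k,\Phi_j(-i\nabla)]\big\|\lesssim\eta\int_{\R^N}|u|\,|\widehat{w_k}(u)|\,du\lesssim\eta\,2^{-j}\,.
$$
In the variables $\xi,\zeta$ the kernel of this commutator is supported in $U_k\times U_k$, where $U_k$ is the $2^j$-neighborhood of the support of $w_k$. The sets $U_k$ have bounded overlap, so $\|[w,\Phi_j(-i\nabla)]\|\lesssim\eta2^{-j}$ as well. Thus \eqref{eq:local} with $l=j$ is $O(\eta V_j)$. Inserting these bounds in \eqref{eq:energy} and taking the supremum over $t$ gives \eqref{eq:rec}.

\emph{Step 3. Conclusion.} We choose $\eta_d$ so small that the term $\eta V_j$ in \eqref{eq:rec} can be absorbed on the left. Then $V_j\leq W_j:=C\|f\|_2^2+C\sum_{l=j+1}^Jb_lV_l$, and hence $W_{j-1}\leq(1+Cb_j)W_j$. By \eqref{eq:sumb},
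\begin{equation}\label{eq:v0}
V_0\lesssim\exp\big(C\,I_\phi(1/s,1)\big)\,\|f\|_2^2\,.
\end{equation}
The balls $B(p,1/16)$, $p\in P$, are disjoint and lie in $\{|\tau-h(\xi)|\leq1\}$. Sobolev's inequality on these balls gives
$$
\sum_{p\in P}|F(p)|^2\lesssim\sum_{|\nu|\leq d}\iint_{|\tau-h(\xi)|\leq1}|\partial^\nu F|^2\,d\xi\,d\tau\,.
$$
Each $\partial^\nu F$ has the same form as $F$, with $f$ multiplied by a function that is $O(1)$ on $Q$. Therefore \eqref{eq:v0} proves the asserted inequality with $\Phi_J$ in place of $\phi$ in the phase. Finally, on $Q$ we have
$$
e^{ip_d\phi}=\sum_{m=0}^\infty\frac{(ip_d/s)^m}{m!}\,e^{ip_d\Phi_J}\,\big(s(\Phi-\Phi_J)\big)^m\,,
$$
where $|p_d/s|\leq1$ and $\|s(\Phi-\Phi_J)\|_\infty\lesssim1$. The triangle inequality in $\ell^2(P)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restr}]
We take $\eta_d$ from Lemma \ref{orth} and may assume that $\Sigma$ is the graph of $\phi$. We have to bound the operator with kernel $\Ext1(x-y)$ on $L^2(\Sigma\cap B)$. Let $r_0\geq16$ be a large constant. By \eqref{eq:bessel}, on $B\times B$ this kernel is a bounded kernel supported in $|x-y|\leq2r_0$, which is handled by Schur's test, plus a sum over signs and dyadic $r\in[r_0,4R]$ of kernels
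$$
r^{-N/2}\,e^{\pm i|x-y|}\,a\big((x-y)/r\big)\,.
$$
Here $a=a_{r,\pm}$ is supported in $\{1/2\leq|x|\leq2\}$ and has derivatives bounded uniformly in $r$. Let $T$ be the operator on $L^2(\Sigma)$ with one such kernel, and put $s=\sqrt r\leq R$ and $\Theta=\exp(C\,I_\phi(1,s))$. It suffices to prove
\begin{equation}\label{eq:dyadic}
\|T\|\lesssim s\,\Theta\,,
\end{equation}
since the sum over $r$ is then geometric. By complex conjugation we may take the plus sign.

For $k\in\Z^N$ let $\Sigma_k$ be the part of $\Sigma$ above $s(k+Q)$ and let $x_k=(sk,\phi(sk))$. Write $k\sim l$ if $r/4\leq|x_k-x_l|\leq4r$, and in this case put $\omega_{kl}=(x_k-x_l)/|x_k-x_l|$. For $r_0$ large, the kernel vanishes on $\Sigma_k\times\Sigma_l$ unless $k\sim l$. Points of $\Sigma_k\times\Sigma_l$ have the form $x=x_k+su$, $y=x_l+sv$ with $u,v\in\R^d$ of length at most $\sqrt d$.

Since $s^2=r$, Taylor's formula shows that $|x-y|-\omega_{kl}\cdot(x-y)$, as a function of $(u,v)$ on $\{|u|,|v|\leq2\sqrt d\}$, is bounded together with all its derivatives, uniformly in $k\sim l$ and $r$. After multiplying by a cut-off in $(u,v)$ we may therefore expand in a Fourier series and obtain, on $\Sigma_k\times\Sigma_l$,
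$$
e^{i|x-y|}a\big((x-y)/r\big)=e^{i\omega_{kl}\cdot(x-y)}\sum_{\zeta,\zeta'}c_{kl}(\zeta,\zeta')\,e^{i\zeta\cdot u}e^{i\zeta'\cdot v}\,,\qquad\sum_{\zeta,\zeta'}\sup_{k\sim l}|c_{kl}(\zeta,\zeta')|\lesssim1\,.
$$
For fixed $\zeta,\zeta'$ the unimodular factors $e^{i\zeta\cdot u}$ and $e^{i\zeta'\cdot v}$ can be absorbed into the functions on which $T$ is tested. With the notation $\widehat{f_l}(\xi)=\int_{\Sigma_l}e^{-i\xi\cdot y}f(y)\,dS(y)$, this gives
$$
\|T\|\lesssim s^{-N}\sup_{\|f\|_2=\|g\|_2=1}\ \sum_{k\sim l}|\widehat{g_k}(\omega_{kl})|\,|\widehat{f_l}(\omega_{kl})|\,.
$$
By the Cauchy--Schwarz inequality and $\omega_{kl}=-\omega_{lk}$, the bound \eqref{eq:dyadic} follows once we show that for each $l$ and each sign,
\begin{equation}\label{eq:row}
\sum_{k:\,k\sim l}|\widehat{f_l}(\pm\omega_{kl})|^2\lesssim s^{N+1}\,\Theta\,\|f\|_{L^2(\Sigma_l)}^2\,.
\end{equation}

We sort the indices $k$ into $O(s)$ shells $\rho\leq|x_k-x_l|<\rho+s/4$ with $r/4\leq\rho\leq4r$. Let $k\neq\tilde k$ lie in the same shell and put $\delta=|x_k'-x_{\tilde k}'|\geq s$. The vector $\rho(\omega_{kl}-\omega_{\tilde kl})$ differs from $x_k-x_{\tilde k}$ by at most $s/2\leq\delta/2$. Hence its component in $\R^N$ has length at least $\delta/2$ and, as $\Lip\phi\leq1/2$, its last component has modulus at most $\delta$. Since $s^2/(2\rho)\geq1/8$, the points $p=\mp s\omega_{kl}$ belonging to one shell satisfy \eqref{eq:sep}.

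We apply Lemma \ref{orth} to these points and to $\phi_l(u)=(\phi(sl+su)-\phi(sl))/s$, for which $I_{\phi_l}(1/s,1)=I_\phi(1,s)$. After the substitution $y'=sl+su$, it shows that one shell contributes $O(s^N\Theta\|f\|^2_{L^2(\Sigma_l)})$ to the left side of \eqref{eq:row}. Summing over the shells proves \eqref{eq:row}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Bound on the Birman--Schwinger operator}

We begin with the definition of $-\Delta+\sigma\mu$ under assumption \eqref{eq:growth}. For $|x|\leq1$ let $\mathcal K(x)=|x|^{2-d}$ if $d\geq3$ and $\mathcal K(x)=\log(2/|x|)$ if $d=2$. For $|x|>1$ let $\mathcal K(x)=|x|^{-d}$. If $d-1<q\leq\infty$ and $q'$ is the dual exponent, then \eqref{eq:growth} implies that $\int\mathcal K(x-y)^{q'}d\mu(y)$ is bounded uniformly in $x$. By Young's inequality for integral operators,
\begin{equation}\label{eq:young}
\text{a kernel}\ O(\mathcal K(x-y))\ \text{maps}\ L^{p_1}(\mu)\to L^{p_2}(\mu)\quad\text{if}\quad\frac1{p_1}-\frac1{p_2}=\frac1q\,.
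\end{equation}
This applies to the kernel of $(-\Delta+1)^{-1}$. By duality, restriction of test functions therefore extends to a bounded trace operator $\Gamma:H^1(\R^d)\to L^{2q'}(\mu)$.

The dilated measures $\mu_\lambda(X):=\lambda^{d-1}\mu(X/\lambda)$ satisfy \eqref{eq:growth} with the same $A$. So H\"older's inequality and scaling give, for all $\lambda>0$,
$$
\int|\sigma|\,|\Gamma\psi|^2\,d\mu\leq C\lambda^{-1+(d-1)/q}\,\|\sigma\|_{L^q(\mu)}\big(\|\nabla\psi\|_2^2+\lambda^2\|\psi\|_2^2\big)\,.
$$
Since $L^{q,\infty}\subset L^{\tilde q}+L^\infty$ for $d-1<\tilde q<q$, every $\sigma\in L^{q,\infty}(\mu)$ gives a perturbation with relative form bound zero. Hence \eqref{eq:form} is closed and sectorial.

The operator $G:=|\sigma|^{1/2}\Gamma$ is bounded from $H^1(\R^d)$ to $L^2(\mu)$, with adjoint $G^*:L^2(\mu)\to H^{-1}(\R^d)$. For $z\in\C\setminus[0,\infty)$ we put
$$
K(z):=G(-\Delta-z)^{-1}G^*\qquad\text{in}\ L^2(\mu)\,.
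$$
Let $r_z$ be the convolution kernel of $(-\Delta-z)^{-1}$. If $f$ is bounded with compact support, then $r_z*(f\mu)$ is continuous by \eqref{eq:growth}, so its trace is its pointwise restriction. Thus $K(z)$ has the kernel $|\sigma(x)|^{1/2}r_z(x-y)|\sigma(y)|^{1/2}$.

The next proposition turns a local restriction inequality into a global resolvent bound.

\begin{proposition}\label{bs}
Let $\mu$ satisfy \eqref{eq:growth}, and let $0\leq\alpha<1$ and $\beta>0$. Assume that
\begin{equation}\label{eq:hyp}
\int_X|\Ext g(\rho x)|^2\,d\mu(x)\leq L\,\mu(X)^\alpha R^\beta\,\|g\|_2^2
\end{equation}
for all $g$, all $\rho\in[1/2,2]$, all $R\geq1$ and all Borel subsets $X$ of balls of radius $R$. If
\begin{equation}\label{eq:range}
d-1<q\leq\frac{N+2\beta}{\alpha N+2\beta}\,,
\end{equation}
then $\|K(z)\|\leq C\|\sigma\|_{q,\infty}$ for all $z\neq1$ with $|z|=1$. The constant depends only on $d,q,\alpha,\beta,A$ and $L$.
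\end{proposition}

\begin{proof}
As $\beta$ increases to infinity, \eqref{eq:hyp} remains true and the right side of \eqref{eq:range} decreases to $1$. So we may assume equality in \eqref{eq:range}. We write $\Ext_\rho g=\Ext g(\rho\,\cdot)$. Operator norms are taken between $L^2$ spaces, with the measure $\mu$ on $\R^d$. Two cubes of a grid are called neighbors if their closures meet.

\emph{Step 1.} We show that for every Borel set $X$ of finite measure and $\rho\in[1/2,2]$,
\begin{equation}\label{eq:global}
\|1_X\Ext_\rho\|^2\lesssim\mu(X)^{1/q}\,.
\end{equation}
The left side is the norm of the operator with kernel $\Ext1(\rho(x-y))$ on $L^2(X,\mu)$. If $\mu(X)\leq1$, the Hilbert--Schmidt norm gives the claim. Otherwise, take a grid of side length $R\geq1$. Pairs of neighboring cubes contribute $O(\mu(X)^\alpha R^\beta)$ by \eqref{eq:hyp}, because each cube has $3^d$ neighbors. The rest of the kernel has Hilbert--Schmidt norm $O(\mu(X)R^{-N/2})$ by \eqref{eq:bessel}. The choice $R=\mu(X)^{2(1-\alpha)/(N+2\beta)}$ gives \eqref{eq:global}.

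\emph{Step 2.} We decompose $r_z$. Since $K(\bar z)=K(z)^*$, we may assume $z=k^2$ with $\im k>0$ and $\re k\geq0$. Let $\chi\in C_c^\infty((1/2,2))$ be equal to one near $1$. Because $|\xi^2-z|\geq|\xi^2-1|$, the function $(1-\chi(|\xi|))/(\xi^2-z)$ is a symbol of order $-2$, uniformly in $z$. Its inverse Fourier transform is therefore $O(\mathcal K)$.

Choose a partition of unity $1=\sum_{j\geq0}\theta_j$ on $[0,\infty)$, where $\theta_0$ is supported in $[0,2]$ and $\theta_j=\theta(2^{-j}\cdot)$ for $j\geq1$, with $\theta\in C_c^\infty((1/2,2))$. Then
$$
\frac{\chi(\rho)}{\rho^2-z}=\sum_{j\geq0}m_j(\rho)\,,\qquad m_j(\rho):=\frac{i\chi(\rho)}{\rho+k}\int_0^\infty\theta_j(t)\,e^{it(k-\rho)}\,dt\,.
$$
We have $|m_j(\rho)|\lesssim2^j(1+2^j|\rho-\re k|)^{-2}$. This is trivial for $j=0$ and follows by integration by parts for $j\geq1$. In particular $\|m_j\|_1\lesssim1$. The kernel of the multiplier $m_j(|\xi|)$ is
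\begin{equation}\label{eq:kj}
k_j(x)=(2\pi)^{-d}\int m_j(\rho)\,\Ext1(\rho x)\,\rho^N\,d\rho\,.
\end{equation}
By \eqref{eq:bessel} and integration by parts in $\rho$, we have for $t\geq0$ and every $m$
$$
\left|\int\frac{\chi(\rho)\rho^N}{\rho+k}\,e^{-it\rho}\,\Ext1(\rho x)\,d\rho\right|\leq C_m(1+|x|)^{-N/2}\big(1+\big|t-|x|\big|\big)^{-m}\,.
$$
Integrating in $t$, we find
\begin{equation}\label{eq:kjbound}
\|k_j\|_\infty\lesssim2^{-jN/2}\,,\qquad|k_j(x)|\lesssim2^{-j}|x|^{-d}\quad\text{for}\ |x|\geq2^{j+2}\,.
\end{equation}
Let $T_j$ be the operator whose kernel is $k_j(x-y)$ if $x$ and $y$ lie in neighboring cubes of a grid of side length $2^{j+2}$, and zero otherwise. Then the operator $T$ with kernel $r_z(x-y)$ equals $T'+\sum_jT_j$, where $T'$ has a kernel $O(\mathcal K(x-y))$.

\emph{Step 3.} Let $\mu(X)\leq a$ and $\mu(Y)\leq b$. In \eqref{eq:kj} we use \eqref{eq:global} for $X$, and \eqref{eq:hyp} for the intersection of $Y$ with a cube. This gives the first of the bounds
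$$
\|1_XT_j1_Y\|\lesssim\min\big\{a^{1/(2q)}\,b^{\alpha/2}\,2^{j\beta/2},\ (ab)^{1/2}\,2^{-jN/2}\big\}\,.
$$
The second is the Hilbert--Schmidt bound from \eqref{eq:kjbound}. Put $\vartheta=\beta/(\beta+N)$ and $\epsilon=\vartheta(1-1/q)/2>0$. Summing two geometric series, and using equality in \eqref{eq:range}, we get
$$
\sum_j\|1_XT_j1_Y\|\lesssim\big(a^{1/(2q)}b^{\alpha/2}\big)^{1-\vartheta}(ab)^{\vartheta/2}=a^{1/(2q)+\epsilon}\,b^{1/(2q)-\epsilon}\,.
$$
Both exponents lie in $[0,1/2]$ and their sum is $1/q$. Hence \eqref{eq:young} and H\"older's inequality give the same bound for $\|1_XT'1_Y\|$. Since $r_z$ is even, the roles of $X$ and $Y$ can be exchanged, and so
$$
\|1_XT1_Y\|\lesssim(ab)^{1/(2q)}\min\{a/b,\,b/a\}^\epsilon\,.
$$

Finally, let $\|\sigma\|_{q,\infty}=1$ and $X_l=\{2^{-l}<|\sigma|\leq2^{-l+1}\}$ for $l\in\Z$. Then $\mu(X_l)\leq2^{lq}$, and therefore
$$
\|1_{X_l}K(z)1_{X_m}\|\lesssim2^{-\epsilon q|l-m|}\,.
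$$
As the sets $X_l$ are disjoint, Schur's test on $\ell^2(\Z)$ shows that $\|K(z)\|\lesssim1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorems \ref{main}, \ref{lip} and \ref{low}}

We may assume $E\neq0$. With $\lambda=|E|^{1/2}$, replace $\mu$ by $\mu_\lambda$ and $\sigma$ by $\lambda^{-1}\sigma(\cdot/\lambda)$. This divides $E$ by $|E|$ and $\|\sigma\|_{q,\infty}^q$ by $|E|^\gamma$, and it preserves the hypotheses of each theorem. So we may assume $|E|=1$. For the same reason it suffices to verify \eqref{eq:hyp} for $\rho=1$.

Suppose first that Proposition \ref{bs} applies, and let $\psi$ be an eigenfunction. Writing $\sigma=U|\sigma|$ with $|U|=1$, we have $(-\Delta-E)\psi=-G^*UG\psi$. Here $G\psi\neq0$, since $-\Delta$ has no eigenvalues. For $|z|=1$, $z\neq1$, it follows that
$$
\big\|G(-\Delta-z)^{-1}(-\Delta-E)\psi\big\|=\|K(z)UG\psi\|\leq C\|\sigma\|_{q,\infty}\|G\psi\|\,.
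$$
If $E\neq1$ we take $z=E$. If $E=1$ we let $z\to1$ along the unit circle; then $(-\Delta-z)^{-1}(-\Delta-1)\psi\to\psi$ in $H^1(\R^d)$, because the multipliers are bounded by one and converge to one almost everywhere. In both cases $1\leq C\|\sigma\|_{q,\infty}$, which is \eqref{eq:main}. It remains to check \eqref{eq:hyp} and \eqref{eq:range}.

\emph{Theorem \ref{main}.} Condition \eqref{eq:growth} holds with $A$ depending only on $d$ and $n$. Summing the bound of Proposition \ref{restr} over the $n$ graphs gives \eqref{eq:hyp} with $\alpha=0$ and $\beta=1/2$. Then \eqref{eq:range} reads $d-1<q\leq d$, that is, $0<\gamma\leq1/2$.

\emph{Theorem \ref{lip}.} For an $\eta$-graph we have $\Omega_\phi(r)\leq2\eta r$, so $I_\phi(1,R)\leq2\eta\log R$. If $\eta\leq\eta_d$, Proposition \ref{restr} gives \eqref{eq:hyp} with $\alpha=0$ and $\beta=1/2+2C_d\eta$. The right side of \eqref{eq:range} is then
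$$
1+\frac N{1+4C_d\eta}\geq d-4NC_d\eta\,.
$$
Since $q=d-(1-2\gamma)$, we can take $c_d=\min\{\eta_d,1/(4NC_d)\}$.

Next let $\Sigma$ be the boundary of an open convex set. Cover $\Sph^{d-1}$ by caps of angular radius $\arctan\eta$, whose number depends only on $d$ and $\eta$. Consider one cap, and rotate so that its center is $(0,\ldots,0,1)$. If $x,y\in\Sigma$ both have a supporting hyperplane with outer normal in this cap, the two supporting inequalities give $|x_d-y_d|\leq\eta|x'-y'|$. By Lipschitz extension, all such points lie on one $\eta$-graph. This proves the assertion about convex sets.

A $C^1$ hypersurface is, near each of its points, the graph over the tangent plane of a function with $\phi(0)=0$ and $\nabla\phi(0)=0$. Multiplying $\phi$ by a cut-off at a small scale makes $\Lip\phi$ as small as we wish. So a compact $C^1$ hypersurface is covered by finitely many $\eta$-graphs, for any $\eta>0$. If the normal is Dini continuous, these graphs also have $I_\phi(0,\infty)<\infty$, since
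$$
\Omega_\phi(r)\leq\min\Big\{4\|\phi\|_\infty\,,\ r\sup_{|u-v|\leq r}|\nabla\phi(u)-\nabla\phi(v)|\Big\}\,.
$$
This inequality also justifies the $C^{1,\alpha}$ examples listed after Theorem \ref{main}.

\emph{Theorem \ref{low}.} If $d=2$, then $|\Ext1(x)|\lesssim|x|^{-1/2}$. Schur's test and \eqref{eq:growth} give \eqref{eq:hyp} with $\alpha=0$ and $\beta=1/2$.

For $d=3$ we use the following theorem of Du, Guth, Ou, Wang, Wilson and Zhang; see \cite[Thm.~1.4]{DGOWWZ} and, for the sphere in place of the paraboloid, \cite[Rem.~1.10]{DGOWWZ}. If $H\geq0$ satisfies $\int_{B(x,r)}H\,dy\leq r^2$ for all $x\in\R^3$ and $r\geq1$, then for every $\epsilon>0$ and every ball $B$ of radius $R>1$,
$$
\|\Ext g\|_{L^3(B,\,H\,dy)}\leq C_\epsilon R^\epsilon\|g\|_2\,.
$$
By \eqref{eq:growth}, the function $H(y)=\mu(B(y,1))$ satisfies this hypothesis up to a factor $O(A)$. Sobolev's inequality gives
$$
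|\Ext g(x)|^3\lesssim\sum_{|\nu|\leq2}\int_{B(x,1)}|\Ext(\omega^\nu g)(y)|^3\,dy\,.
$$
Integrating with respect to $\mu$, we obtain $\|\Ext g\|_{L^3(B,\mu)}\leq C_{\epsilon,A}R^\epsilon\|g\|_2$. By H\"older's inequality, \eqref{eq:hyp} holds with $\alpha=1/3$ and any $\beta>0$. As $\beta\to0$ the right side of \eqref{eq:range} tends to $3$, so every $0<\gamma<1/2$ is covered. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Eigenvalues from concentrated waves}

The following lemma is the construction of B\"ogli and Cuenin \cite[Sec.~2]{BC}, transferred from Lebesgue measure to singular measures.

\begin{lemma}\label{constr}
Let $\mu$ be compactly supported and satisfy \eqref{eq:growth}, and let $\epsilon>0$. Let $u$ be a Schwartz function with Fourier support in $\{|\xi^2-1|\leq\epsilon\}$ and $\int|u|^2\,d\mu>0$. Then $1+i\epsilon$ is an eigenvalue of $-\Delta+\sigma\mu$ for some $\sigma$ with
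$$
\|\sigma\|_{L^\infty(\mu)}\leq2\epsilon\,\frac{\int_{\R^d}|u|^2\,dx}{\int|u|^2\,d\mu}\,.
$$
\end{lemma}

\begin{proof}
Let $z=1+i\epsilon$, and let $S$ be the positive square root of
$$
\im(-\Delta-z)^{-1}=\epsilon\big((-\Delta-1)^2+\epsilon^2\big)^{-1}\,.
$$
The operator $\Gamma S:L^2(\R^d)\to L^2(\mu)$ is compact, since its truncations to bounded frequencies are Hilbert--Schmidt and converge to it in norm. Hence $\kappa:=\|\Gamma S\|^2$ is an eigenvalue of $\Gamma S^2\Gamma^*$. Testing $\Gamma S$ on $S^{-1}u$ shows that $\kappa\geq\|\Gamma u\|^2/(2\epsilon\|u\|_2^2)$.

Since $\Gamma S^2\Gamma^*$ commutes with complex conjugation, there is a real eigenfunction $f$ for $\kappa$. The function $\psi=(-\Delta-z)^{-1}\Gamma^*f\in H^1(\R^d)$ satisfies $\im\Gamma\psi=\kappa f$. In particular $\psi\neq0$ and $|f|\leq|\Gamma\psi|/\kappa$. Put $\sigma=-f/\Gamma\psi$ where $\Gamma\psi\neq0$, and $\sigma=0$ elsewhere. Then $|\sigma|\leq1/\kappa$ and $(-\Delta-z)\psi=-\Gamma^*\sigma\Gamma\psi$.
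\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Proof of Theorem \ref{sharp}}

Fix a Schwartz function $\chi$ on $\R^d$ with Fourier support in $B(0,1/4)$ and $|\chi|\geq1$ on $[-1,1]^d$. We apply Lemma \ref{constr} with $\epsilon=1/R$ and let $R\to\infty$. As before, $q=2\gamma+d-1$.

\emph{Case} (a). Let $\mu$ be surface measure on $X=[0,R]\times[0,\sqrt R]^{d-2}\times\{0\}$, and let
$$
u(x)=e^{ix_1}\chi\big(x_1/R,\,x_2/\sqrt R,\ldots,x_d/\sqrt R\big)\,.
$$
The Fourier support of $u$ lies in $\{|\xi^2-1|\leq1/R\}$. Moreover $\|u\|_2^2\lesssim R^{(d+1)/2}$ and $\int|u|^2\,d\mu\geq\mu(X)=R^{d/2}$. The lemma gives a potential with $|\sigma|\lesssim R^{-1/2}$ on $X$ and eigenvalue $1+i/R$. We extend it by zero to the hyperplane $\{x_d=0\}$. Then
$$
\int|\sigma|^q\,dS\lesssim R^{(d-q)/2}=R^{1/2-\gamma}\to0\,.
$$

\emph{Case} (b). Write $x=(y,v)\in\R^4\times\R^{d-4}$. Let $m$ be a large odd integer and $R=m^4$. Put
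$$
Z=\big(2\pi\sqrt m\,\Z^4\times\Z^{d-4}\big)\cap\big([0,R/2]^4\times[0,\sqrt R/2]^{d-4}\big)\,,
$$
and let $\Sigma$ be the union of the spheres of radius $1/4$ centered at the points of $Z$. Since $m^2=\sqrt R$, the area of $\Sigma$ is comparable to $R^{(d+3)/2}$. For $r\geq1$, the number of points of $Z$ in a ball of radius $r$ is at most a constant times
$$
\big(1+r^4R^{-1/2}\big)\min\{r,\sqrt R\}^{d-4}\leq r^{d-4}+r^{d-1}\,.
$$
A ball of radius $r\leq1$ meets a bounded number of the spheres, each in area $O(r^{d-1})$. Thus \eqref{eq:growth} holds with $A$ depending only on $d$.

Let $\Lambda=\{k/\sqrt m:\ k\in\Z^4,\ |k|^2=m\}$. By Jacobi's four square theorem, $\#\Lambda\geq8m=8R^{1/4}$. We take
$$
u(y,v)=\chi\big(y/R,\,v/\sqrt R\big)\sum_{\omega\in\Lambda}e^{i\omega\cdot y}\,.
$$
The summands have disjoint Fourier supports contained in $\{|\xi^2-1|\leq1/R\}$, so $\|u\|_2^2\lesssim\#\Lambda\,R^{(d+4)/2}$. On $\Sigma$ every phase $\omega\cdot y$ is within $1/4$ of $2\pi\Z$, so $|u|\geq\#\Lambda/2$ there. Lemma \ref{constr} gives a potential on $\Sigma$ with eigenvalue $1+i/R$ and
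$$
|\sigma|\lesssim R^{-1}\,\frac{\#\Lambda\,R^{(d+4)/2}}{(\#\Lambda)^2\,R^{(d+3)/2}}\lesssim R^{-3/4}\,.
$$
Consequently
$$
\int_\Sigma|\sigma|^q\,dS\lesssim R^{(d+3)/2-3q/4}=R^{(9-d-6\gamma)/4}\,,
$$
which tends to zero when $\gamma>(9-d)/6$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
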